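\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\title[The Weyl law for perturbed Toeplitz band matrices]
{The optimal remainder and the second term in the Weyl law for randomly perturbed Toeplitz band matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

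\begin{document}

\begin{abstract}
We count the eigenvalues of an $N\times N$ Toeplitz band matrix perturbed by $\delta Q$, where the entries of $Q$ are independent and identically distributed with mean zero and variance one. For domains whose boundary crosses the symbol curve non-tangentially, we prove a probabilistic Weyl law with remainder $\mO(\log(1/\delta)+N^2\delta^2)$ for all $0<\delta\le1$. We then express the second term of the law through the crossing angles. We do this for Gaussian noise whenever the remainder is $o(N)$, and for general noise when the logarithm dominates. In particular, the remainder estimate is optimal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix integers $N_\pm\ge0$ with $M=N_++N_-\ge1$ and a Laurent polynomial
\[
p(\zeta)=\sum_{j=-N_-}^{N_+}a_j\zeta^j,\qquad a_{\pm N_\pm}\neq0\ \text{ if }N_\pm>0 .
\]
Its \emph{Toeplitz band matrix} is $P_N=(a_{j-l})_{0\le j,l<N}$. Let $\Gamma=p(S^1)$, and let $\mu$ be the image under $p$ of the uniform probability measure on $S^1$. We write
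\[
d(z)=\dist(z,\Gamma),\qquad U(z)=\int\log|z'-z|\,\mu(dz'),
\]
and $m(z)$ for the winding number of $p|_{S^1}$ around $z\notin\Gamma$. The eigenvalues of $P_N$ are in general not distributed according to $\mu$, but where $m\ne0$ the spectrum is very unstable; see \cite{BS,SV1}.

\subsection{The random perturbation}
Let $q$ be a real or complex random variable with
\[
\E q=0,\qquad \E|q|^2=1,
\]
whose law does not depend on $N$. We assume neither higher moments nor a density. The noise is called \emph{Gaussian} if $q\sim\mathcal N_\C(0,1)$. Let $Q$ be an $N\times N$ matrix of independent copies of $q$ and put
\[
P_N^\delta=P_N+\delta Q,\qquad 0<\delta\le1 .
\]
Our subject is the remainder in the Weyl law,
\[
R_N(\Omega)=\#(\spec(P_N^\delta)\cap\Omega)-N\mu(\Omega),
\]
where eigenvalues are counted with multiplicity.

Sj\"ostrand and Vogel \cite[Theorem 2.1]{SV1} treated Gaussian noise and smooth domains transversal to $\Gamma$. For $0<\varepsilon_0<1$ and $C\e^{-N^{\varepsilon_0}/(2M)}\le\delta\le N^{-4}/C$, they proved that $R_N(\Omega)=\mO(N^{\varepsilon_0}\log N)$ outside an event of probability $\mO(\log N)(\e^{-N^2}+\delta^{-M}\e^{-N^{\varepsilon_0}/2})$. They also remarked that their method gives $\mO((\log N)^2)$ with a weaker probability estimate. Here we determine the true size of the remainder.

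\section{Main results}

Throughout the paper,
\[
L=\log(1/\delta),\qquad t=N\delta^2,\qquad \Lambda=L+Nt=\log(1/\delta)+N^2\delta^2 .
\]

\subsection{Eigenvalue asymptotics in fixed domains}
Let $\Omega\subset\C$ be a bounded Borel set and put $Z=\partial\Omega\cap\Gamma$. We assume:
\begin{enumerate}
\item[($\Omega$1)] $Z$ is finite and $p'\neq0$ on $p^{-1}(Z)\cap S^1$;
\item[($\Omega$2)] if $Z\ne\emptyset$, there is $c>0$ with $d(z)\ge c\dist(z,Z)$ for all $z\in\partial\Omega$;
\item[($\Omega$3)] if $P_N$ is triangular ($N_+N_-=0$) and the noise is not Gaussian, then $a_0\notin Z$.
\end{enumerate}
Conditions ($\Omega$1) and ($\Omega$2) hold for the domains of \cite[Theorem 2.1]{SV1}. They also allow corners.

\begin{theo}\label{thm:1}
Assume \textnormal{($\Omega$1)--($\Omega$3)}. There are $C,c>0$, depending only on $p$, $\Omega$ and the law of $q$, such that for all $N\ge2$, $0<\delta\le1$ and $u\ge1$,
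\begin{equation}\label{t1.1}
\PP\big(|R_N(\Omega)|>u\Lambda\big)\le Cu^{-c}.
\end{equation}
If the noise is Gaussian, then moreover
\begin{equation}\label{t1.2}
\PP\big(|R_N(\Omega)|>C(\Lambda+u\log N)\big)\le \e^{-u}.
\end{equation}
\end{theo}

The choice $u=N^{\varepsilon_0}$ in \eqref{t1.2} recovers the theorem of Sj\"ostrand and Vogel. For $\delta=N^{-\gamma}$ the remainder is, in probability, $\mO(\log N)$ if $\gamma\ge1$ and $\mO(N^{2-2\gamma})$ if $1/2<\gamma<1$. It is $o(N)$ whenever $\delta=\e^{-o(N)}$ and $\delta=o(N^{-1/2})$.

\subsection{The second term}
We now add the following condition at every $z_0\in Z$.
\begin{enumerate}
\item[($\Omega$4)] There is only one $\zeta_0\in S^1$ with $p(\zeta_0)=z_0$. Near $z_0$ the boundary $\partial\Omega$ consists of two $C^1$ arcs issuing from $z_0$ transversally to $\Gamma$, one on each side of $\Gamma$, and $\Omega$ lies on one side of their union.
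\end{enumerate}
The winding number jumps by one across $\Gamma$ near $z_0$. We call the side with the larger $|m|$ the \emph{inner} side. Let $\theta_\inn,\theta_\out\in\,]0,\pi[$ be the opening angles at $z_0$ of the parts of $\Omega$ on the inner and on the outer side. Set
\[
\kappa_1=-\frac1{2\pi}\sum_{z_0\in Z}\cot\theta_\inn,\qquad
\kappa_2=-\frac1{16\pi}\sum_{z_0\in Z}\frac{\cot\theta_\inn+\cot\theta_\out}{|p'(\zeta_0)|^2}.
\]

\begin{theo}\label{thm:2}
Assume \textnormal{($\Omega$1)--($\Omega$4)}, and let $\delta=\delta_N$ satisfy $\Lambda=o(N)$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] the noise is Gaussian;
\item[(b)] $N^2\delta^2=o(L)$, and either $\E q^2=0$ or none of the points $\zeta_0$ equals $\pm1$.
\end{enumerate}
Then, in probability as $N\to\infty$,
\[
\#(\spec(P_N^\delta)\cap\Omega)=N\mu(\Omega)+\kappa_1\log\frac1\delta+\kappa_2N^2\delta^2+o(\Lambda).
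\]
\end{theo}

If $Z\neq\emptyset$ and all the angles are acute, then $\kappa_1,\kappa_2<0$, so $|R_N(\Omega)|\asymp\Lambda$. Thus the order $\Lambda$ in Theorem \ref{thm:1} is optimal in the whole range $\Lambda=o(N)$. For $\delta\le 1/N$ it is already attained by smooth crossings. For example, let $p(\zeta)=\zeta$, $0<\theta<\pi$ and $\delta=N^{-\gamma}$ with $\gamma\ge1$. For every law of $q$, the number of eigenvalues in $\{|z|<2,\ \operatorname{Re}z>\cos\theta\}$ is
\[
\frac{\theta}{\pi}N-\frac{\gamma\cot\theta}{\pi}\log N+o(\log N).
\]

Two cases are not settled here. If $\partial\Omega$ is smooth, then $\kappa_2=0$, and for $N^2\delta^2\gg\log N$ Theorem \ref{thm:2} only gives $R_N=o(N^2\delta^2)$. Also, we do not identify the term of order $N^2\delta^2$ for non-Gaussian noise.

\subsection{The empirical measure and related results}

\begin{cor}\label{cor}
For every law of $q$, if $\Lambda=o(N)$, then the empirical measure of the eigenvalues of $P_N^\delta$ converges weakly to $\mu$ in probability.
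\end{cor}

For $\delta=N^{-\gamma}$, $\gamma>1/2$, this is due to Basak, Paquette and Zeitouni \cite{BPZ}. Basak's survey \cite{Ba} contains results on the limiting measure for exponentially small noise and for continuous symbols. Leading-order Weyl laws for wider classes of symbols are proved in \cite{SV2,No}.

After \cite{SV1}, the closest quantitative results are those of O'Rourke and Wood \cite{OW}. For general noise and $\gamma$ large enough they obtain an error $\mO(\log N)$ for \emph{smooth} linear statistics, also on small scales. For $\gamma>1/2$ they obtain a polynomial rate in Wasserstein distance. An indicator function involves about $\log N$ scales, so Theorem \ref{thm:1} requires a bounded error on each scale, and Theorem \ref{thm:2} requires cancellation between scales.

For $\gamma>1$, under moment and anti-concentration assumptions, Basak, Vogel and Zeitouni \cite{BVZ} showed that most eigenvalues lie at distance $\asymp N^{-1}\log N$ from $\Gamma$. Basak and Zeitouni \cite{BZ} and Bordenave, Capitaine and Chapon \cite{BCC} described the eigenvalues at a fixed distance from $\Gamma$. The coefficient $\kappa_1$ collects contributions from all distances between these two.

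\subsection{Outline of the proof}
We expand $\det(P_N^\delta-z)$ in powers of $\delta$. The term of degree $|m(z)|$ dominates; this idea comes from \cite{BPZ,BZ}. The orthogonality of the terms is also central in \cite{BCG}. In Sections \ref{sec:T} and \ref{sec:G} we compute the dominant term down to $d(z)\asymp\Lambda/N$. We use a Grushin problem built from the classical reduction to winding number zero by Jacobi's theorem, as in \cite{BW}.

Section \ref{sec:LB} contains the lower bounds. For general noise they rest on the decoupling inequality of Costello, Tao and Vu \cite{CTV}. For Gaussian noise they rest on a negative moment formula. This formula and \eqref{second} below are of the type studied by Fyodorov and Khoruzhenko \cite{FK}.

In Section \ref{sec:C} we count zeros using discs with radii proportional to $d$, as in \cite{Sj,SV1}. Section \ref{sec:2} proves Theorem \ref{thm:2}, and Section \ref{sec:cor} proves Corollary \ref{cor}.

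We write $\|\cdot\|_2$ for the norm of $L^2(\PP)$ and $x^+=\max(x,0)$. Constants $C,c>0$ may change from line to line. Since $|R_N|\le N$ and $\Lambda\ge1$, we may assume throughout that $\Lambda/N$ is small. Then $N$ is large, $\delta\le N^{-1/2}$ and $\log N\le 2L$.

\section{Inversion of Toeplitz band matrices}\label{sec:T}

\subsection{Factorized symbols}
Let $T_n(b)=(b_{j-l})_{0\le j,l<n}$. Consider
\[
b_+(\zeta)=\prod_{i=1}^M(1-\alpha_i\zeta),\qquad b_-(\zeta)=\prod_{j=1}^M(1-\beta_j/\zeta),\qquad \frac1{b_\pm(\zeta)}=\sum_{\nu\ge0}c^\pm_\nu\zeta^{\pm\nu},
\]
where some of the $\alpha_i,\beta_j$ may vanish. Put $c_\nu^\pm=0$ for $\nu<0$, and $S=\prod_{i,j}(1-\alpha_i\beta_j)^{-1}$. Szeg\H o's strong limit theorem \cite{BS} states that $\det T_n(b_+b_-)\to S$ if all $|\alpha_i|,|\beta_j|<1$. By rescaling $\zeta$, the same holds if all $|\alpha_i\beta_j|<1$. We need a uniform version.

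\begin{lemma}\label{lem:T}
Let $\eta_\pm\in[-1,1]$ with $\eta=\eta_++\eta_->0$. Assume that
\[
|c^\pm_\nu|\le C_0\e^{-\eta_\pm\nu},\qquad |1-\alpha_i\beta_j|\ge1/C_0\qquad\text{for all }\nu,i,j .
\]
If $n\eta\ge C$, then $T=T_n(b_+b_-)$ satisfies
\begin{gather}
\det T=S(1+\mO(\e^{-n\eta})),\qquad |S|\asymp1,\label{T1}\\
|T^{-1}(j,l)|\le C\e^{-\eta_+(j-l)^+-\eta_-(l-j)^+}.\label{T2}
\end{gather}
If in addition $\eta_\pm\ge0$, then for $j<M$,
\begin{equation}\label{T3}
T^{-1}(j,l)=\sum_{i=0}^jc^+_{j-i}c^-_{l-i}+\mO(\e^{-n\eta_-}).
\end{equation}
All constants depend only on $M$ and $C_0$.
\end{lemma}

\begin{proof}
The hypothesis implies $|\alpha_i|\le\e^{-\eta_+}$ and $|\beta_j|\le \e^{-\eta_-}$, so $|S|\asymp1$. For $i\ge\max(j,l)$, the sequence $x_i=c^-_{i-j}c^+_{i-l}$ obeys the linear recurrence whose characteristic roots are the $M^2$ products of an $\alpha$ and a $\beta$. Summing the recurrence expresses $S^{-1}\sum_{i\ge i_0}x_i$ as a combination of $x_{i_0},\dots,x_{i_0+M^2-1}$ with bounded coefficients. Hence
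\begin{equation}\label{tail}
\Big|\sum_{i\ge i_0}c^-_{i-j}c^+_{i-l}\Big|\le C\e^{-\eta_-(i_0-j)-\eta_+(i_0-l)},\qquad i_0\ge\max(j,l).
\end{equation}

We have $T=T_n(b_+)T_n(b_-)+H$, where $H$ is independent of $n$ and supported in the upper left $M\times M$ corner. The two factors are triangular and unipotent. The inverse $Y$ of their product has entries $\sum_{i=\max(j,l)}^{n-1}c^-_{i-j}c^+_{i-l}$, so it obeys the bound \eqref{T2}.

Let $\iota:\C^M\to\C^n$ be the inclusion, $Y_0=\iota^*Y\iota$ and $H_0=\iota^*H\iota$. Then $\det T=\det(1+Y_0H_0)$. By \eqref{tail}, $Y_0$ is within $\mO(\e^{-n\eta})$ of its limit as $n\to\infty$. Szeg\H o's theorem now gives \eqref{T1}. In particular $(1+Y_0H_0)^{-1}$ is bounded, and
\[
T^{-1}=Y-Y\iota H_0(1+Y_0H_0)^{-1}\iota^*Y .
\]
The last term has entries $\mO(\e^{-\eta_+j-\eta_-l})$. Since $\eta>0$, this proves \eqref{T2}.

Similarly $T=T_n(b_-)T_n(b_+)+H'$, with $H'$ supported in the lower right $M\times M$ corner. Thus $T^{-1}=Y'-Y'H'T^{-1}$, where $Y'(j,l)$ is the sum in \eqref{T3}. For $j<M$ and $l\ge n-M$ we have $Y'(j,l)=\mO(\e^{-n\eta_-})$. This proves \eqref{T3}.
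\end{proof}

\subsection{The symbol $p-z$}
Fix a compact neighbourhood $\K$ of $\partial\Omega$ such that $p'\ne0$ on $p^{-1}(\K)\cap S^1$. In the situation of ($\Omega$3) we also require $a_0\notin\K\cap\Gamma$.

Near any $z_0\in\K$, the zeros of $p-z$ fall into two groups. Those lying on $S^1$ for $z=z_0$ are simple, depend holomorphically on $z$, and stay away from all other zeros. The remaining zeros stay away from $S^1$. By Jensen's formula, $U$ is locally a harmonic function plus the sum of $\log^+|\zeta(z)|$ over the first group. Hence $U$ is Lipschitz near $\K$. The condition on $p'$ also gives
\begin{equation}\label{reg}
\mu(D(z,r))\le Cr,\qquad z\in\K,\ r>0 .
\end{equation}

For $z\notin\Gamma$ we have the Wiener--Hopf factorization
\begin{equation}\label{WH}
p(\zeta)-z=G\,\zeta^{m}b_+(\zeta)b_-(\zeta),\qquad m=m(z),\quad |G|=\e^{U(z)} .
\end{equation}
The nonzero $\beta_j$ are the zeros of $p-z$ in $0<|\zeta|<1$, and the nonzero $\alpha_i$ are the reciprocals of the zeros in $|\zeta|>1$. The quantities $G$ and $b_\pm$ are holomorphic in $z$.

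For $z\in\K\setminus\Gamma$, every zero is at distance at least $cd(z)$ from $S^1$. Partial fractions and the separation of the first group of zeros show that Lemma \ref{lem:T} applies with $\eta_\pm=cd(z)$ and a uniform $C_0$. By \eqref{tail}, the Fourier coefficients of $1/(p-z)$ are $\mO(\e^{-cd|\nu|})$. The negative frequency part of this function is $-\partial_z\log b_-$, so
\begin{equation}\label{harn}
|\partial_z\log b_-|\le C/d(z)\quad\text{on }S^1 .
\end{equation}

Transposing $P_N^\delta$ replaces $p(\zeta)$ by $p(1/\zeta)$ and $m$ by $-m$. It preserves the determinant and the law of $Q$. In local arguments we therefore assume $m\ge0$.

\section{A Grushin problem}\label{sec:G}

\subsection{Expansion of the determinant}
Let $B=P_N-z$ have singular values $s_1\le\dots\le s_N$. Let $e_j$ be the elementary symmetric functions of the $s_i^2$. Write
\[
F(z)=\det(B+\delta Q)=\sum_{j=0}^N\delta^jF_j,\qquad F_j=\sum_{|I|=|J|=j}\pm\det B_{I^c,J^c}\det Q_{I,J}.
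\]
Products of entries of $Q$ over distinct sets of positions are orthonormal. So the $F_j$ are orthogonal, and $\|F_j\|_2^2=j!\,e_{N-j}$ by the Cauchy--Binet formula. Consequently
\begin{equation}\label{second}
\|F\|_2^2=\int_0^\infty\e^{-v}\det(B^*B+\delta^2v)\,dv .
\end{equation}

Suppose that $\Sigma_k=\sum_{i>k}s_i^{-2}$ is finite. A monomial of $e_{N-k-i}$ omits $k+i$ indices, and the $i$ largest of these exceed $k$. Restoring them gives $e_{N-k-i}\le e_{N-k}\Sigma_k^i/i!$. Hence $\|F_{k+i}\|_2^2\le\binom{k+i}{k}\Sigma_k^i\|F_k\|_2^2$. For $k\le M$ and $\delta^2\Sigma_k\le1/2$ we obtain
\begin{equation}\label{high}
\Big\|\sum_{j>k}\delta^jF_j\Big\|_2^2\le C\delta^2\Sigma_k\,\|\delta^kF_k\|_2^2 .
\end{equation}
Restoring only the largest omitted index gives, with $e_{N+1}=0$,
\begin{equation}\label{top}
e_{N-k}\le\prod_{i>k}s_i^2+\Sigma_k\,e_{N-k+1}.
\end{equation}

\subsection{A Grushin problem for the unperturbed operator}
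Let $z\in\K$, $Nd(z)\ge C$ and $n=N+m$. The matrix $B$ is the block of $G\,T_n(b_+b_-)$ with rows $[0,N[$ and columns $[m,n[$. Moving the first $m$ columns to the end produces an invertible matrix
\[
\mathcal P=\begin{pmatrix}B&R_-\\R_+&R_{+-}\end{pmatrix},\qquad
\mathcal P^{-1}=\begin{pmatrix}E&E_+\\E_-&E_{-+}\end{pmatrix}.
\]
Here $(E_-\ E_{-+})$ consists of the first $m$ rows of $G^{-1}T_n(b_+b_-)^{-1}$. The inverse of a Toeplitz matrix is symmetric about the antidiagonal. So $E_+$ is $E_-^T$ with the order of its rows and of its columns reversed. Jacobi's theorem on complementary minors gives
\begin{equation}\label{jac}
F_j=\det\mathcal P\sum_{|I|=|J|=j}\det\begin{pmatrix}E_{J,I}&(E_+)_{J,\cdot}\\(E_-)_{\cdot,I}&E_{-+}\end{pmatrix}\det Q_{I,J}.
\end{equation}

We have $EB=1$ on $\ker R_+$, which has codimension at most $m$. By the min-max principle, $1/s_{m+i}$ is at most the $i$-th largest singular value of $E$. Thus \eqref{T2} yields
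\begin{equation}\label{sigma}
\Sigma_m\le\|E\|_{\HS}^2\le CN/d,\qquad\text{so that}\qquad\delta^2\Sigma_m\le Ct/d .
\end{equation}

\subsection{The leading term of the perturbed determinant}
Let $V_\infty=(c^-_{l-i})_{l\ge0,\,0\le i<m}$, and let $V$ consist of its first $N$ rows. The top $m\times m$ block is unipotent and bounded, so $\|Vx\|\ge c\|x\|$. Let the columns of $\widehat V$ be an orthonormal basis of the range of $V$. Let $\widetilde Q$ be $Q$ with its columns in reverse order. Define
\[
\gamma(z)=\det(V_\infty^*V_\infty),\qquad \Psi(z)=|G^{N-m}S|\,\delta^m\gamma(z),\qquad g(z)=\det(\widehat V^T\widetilde Q\widehat V),
\]
with $\gamma=g=1$ if $m=0$. The modulus $|g|$ does not depend on the basis, and $\|g\|_2^2=m!$. We have
\begin{equation}\label{psi}
\log\Psi=NU-|m|L+\log\gamma+\mO(1),\qquad\gamma\ge1 .
\end{equation}
The matrix $V_\infty^*V_\infty$ is the Gram matrix of $1,\dots,\zeta^{m-1}$ for the weight $|b_-(1/\zeta)|^{-2}$ on $S^1$. Hence \eqref{harn} implies that
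\begin{equation}\label{osc}
\log\Psi-NU\ \text{ has oscillation $\mO(1)$ on every disc $D(z,r)\subset\K$ with $r\le d(z)/2$.}
\end{equation}

\begin{prop}\label{prop:lead}
There is $A\ge1$ such that, for $z\in\K$ with $d(z)\ge A\Lambda/N$,
\[
\Big\|\frac{|F|}{\Psi}-|g|\Big\|_2^2\le C\,\frac td,\qquad \|F\|_2\le C\Psi,\qquad \delta^m\prod_{i>m}s_i\ge c\Psi .
\]
\end{prop}

\begin{proof}
Let $\varepsilon$ denote any quantity of the form $N^C\e^{-cNd}$. For large $A$ we have $\varepsilon\le\delta^{M+1}$. By \eqref{T2}, the entries of $\mathcal P^{-1}$ are bounded and $E_{-+}=\mO(\varepsilon)$.

If we replace $E_{-+}$ by zero in \eqref{jac}, the sum vanishes for $j<m$. For $j=m$ it equals $(-1)^m\det(E_-QE_+)$. By \eqref{T3}, $E_-=G^{-1}T_m(1/b_+)V^T+\mO(\varepsilon)$, and $T_m(1/b_+)$ is unipotent. We also have \eqref{T1}, the relation between $E_+$ and $E_-$, and $\det V^*V=\gamma+\mO(\varepsilon)$. Together these give
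\[
\|F_j\|_2\le\varepsilon\e^{NU}\quad(j<m),\qquad \big\||F_m|-\delta^{-m}\Psi|g|\big\|_2\le\varepsilon\e^{NU}.
\]
By \eqref{psi}, $\varepsilon\e^{NU}\le C\delta\Psi\le C(t/d)^{1/2}\Psi$. Since $t/d\le1/A$, the first two assertions follow from \eqref{high} and \eqref{sigma}. Finally, $e_{N-m}\asymp\delta^{-2m}\Psi^2$, while $\Sigma_me_{N-m+1}\le\varepsilon\e^{2NU}$. So the third assertion follows from \eqref{top}.
\end{proof}

\section{Lower bounds on the perturbed determinant}\label{sec:LB}

\begin{prop}\label{prop:LB}
Let $z$ be as in Proposition \ref{prop:lead}, and fix $c_0>0$. In the situation of \textnormal{($\Omega$3)}, assume also $|z-a_0|\ge c_0$. Then
\begin{equation}\label{LB}
\PP(|F|\le\epsilon\Psi)\le C\epsilon^c\qquad\text{for }\epsilon\ge(t/d)^{1/4}.
\end{equation}
For Gaussian noise,
\begin{equation}\label{LBG}
\E\,\frac{\Psi}{|F|}\le C\quad\text{if }m\neq0,\qquad \E\,\frac{\Psi}{|F|}\le \frac C\delta\quad\text{if }m=0 .
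\end{equation}
\end{prop}

If $m=0$, then $g=1$, and \eqref{LB} follows from Proposition \ref{prop:lead} by Chebyshev's inequality. The other statements are proved in the next two subsections.

\subsection{Gaussian noise}

\begin{lemma}\label{lem:G}
Let the noise be Gaussian. For every $N\times N$ matrix $B$, $1\le k<N$ and $v\ge0$,
\[
\E|\det(B+\delta Q)|^{-1}\le C^k\delta^{-k}\e^{v/2}\prod_{i>k}(s_i^2+\delta^2v)^{-1/2}.
\]
\end{lemma}

\begin{proof}
By scaling and unitary invariance, we may take $\delta=1$ and $B=\mathrm{diag}(s_i)$. Let $X$ and $B'$ consist of the last $r=N-k$ rows of $B+Q$ and of $B$. Gaussian integration gives
\begin{align*}
\E\det(XX^*)^{-1}&=\pi^{-r}\int_{\C^r}\E\,\e^{-\|X^*x\|^2}dx
=\pi^{-r}\int_{\C^r}\frac{\e^{-\|B'^*x\|^2/(1+\|x\|^2)}}{(1+\|x\|^2)^{N}}\,dx\\
&=\pi^{-r}\int_{\|y\|<1}(1-\|y\|^2)^{k-1}\e^{-\|B'^*y\|^2}dy\le\e^v\prod_{i>k}(s_i^2+v)^{-1}.
\end{align*}
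Here we substituted $y=x(1+\|x\|^2)^{-1/2}$, for which $dy=(1+\|x\|^2)^{-r-1}dx$. We then bounded the indicator of the ball by $\e^{v(1-\|y\|^2)}$.

Now add the other $k$ rows one at a time. Each multiplies the volume $\det(XX^*)^{1/2}$ by its distance to the span of the rows already present. Given those rows, this distance is at least the modulus of a shifted $\mathcal N_\C(0,1)$ variable. Its reciprocal therefore has bounded expectation. The lemma follows by the Cauchy--Schwarz inequality.
\end{proof}

Take $v=0$ and $k=\max(m,1)$, and use the last assertion of Proposition \ref{prop:lead}. This proves \eqref{LBG}, and hence \eqref{LB} for Gaussian noise.

\subsection{General noise}
Let $m\ge1$. By Proposition \ref{prop:lead}, the probability in \eqref{LB} is at most $\PP(|g|\le2\epsilon)+C\epsilon^2$. So it is enough to prove
\begin{equation}\label{sb}
\PP(|g|\le\epsilon)\le C\epsilon^c,\qquad\epsilon\ge\delta .
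\end{equation}

\emph{1. Vectors in the range of $V$.} The polynomial $b_-(1/\zeta)$ has degree $N_-+m\ge m$, and its constant term is $1$. By \eqref{WH}, its leading coefficient is $a_{-N_-}/G$ if $N_->0$, and $(a_0-z)/G$ if $N_-=0$. In both cases it is bounded away from zero. Every vector $y$ in the range of $V$ obeys the recurrence given by this polynomial. The recurrence can be solved in both directions with bounded coefficients.

Split $[0,N[$ into consecutive blocks $I_0,I_1,\dots$ of lengths between $M$ and $2M$. The norms of $y$ on adjacent blocks are then comparable. Its norm on the last block is at most $C\e^{-cNd}\|y\|\le\delta\|y\|$.

For $1\le a\le m$, let $Q_a$ be the part of $\widetilde Q$ in the rows of the blocks $I_i$ with $i\equiv a\bmod m$. Let $Q_a'$ be an independent copy, and put $\Delta_a=\widehat V^T(Q_a-Q_a')\widehat V$.

\emph{2. Linear forms.} We claim that for every $m\times m$ matrix $X$ with $\|X\|_{\HS}=1$,
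\begin{equation}\label{lin}
\PP(|\tr(X^T\Delta_a)|\le\epsilon)\le C\epsilon^c,\qquad\epsilon\ge\delta .
\end{equation}
This is a linear form in independent copies of the symmetric variable $q-q'$. Its coefficients are the entries of $\widehat VX\widehat V^T$ in the relevant rows. That matrix has Hilbert--Schmidt norm one, and its columns lie in the range of $V$.

Let $\tau_\nu$ be the $\ell^2$ norm of the coefficients in the relevant blocks from the $\nu$-th one onwards. By step 1, this decreasing sequence starts above $c$, ends below $C\delta$, and satisfies $\tau_{\nu+1}\ge c\tau_\nu$. Fix a small $\vartheta>0$, and cut the sequence of blocks where $\tau_\nu$ first falls below $\vartheta,\vartheta^2,\dots$. Whenever $\vartheta^{R+1}\ge C\delta$, this gives
\[
\tr(X^T\Delta_a)=\xi_1+\dots+\xi_R+\xi'
\]
with independent symmetric summands. The coefficients of $\xi_r$ have norm $\asymp\vartheta^r$, with constants independent of $\vartheta$.

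By Khintchine's inequality, a linear form in copies of $q-q'$ with a unit coefficient vector has first absolute moment at least $c\,\E|q-q'|$. Its second moment is $2$. By the Paley--Zygmund and Chebyshev inequalities, the event
\[
c_1\vartheta^r\le|\xi_r|\le C_1\vartheta^r
\]
has probability at least $c_2$, where $c_1,C_1,c_2$ do not depend on $\vartheta$. Call $r$ \emph{good} if this event occurs.

Choose $\vartheta$ with $C_1\vartheta/(1-\vartheta)\le c_1/2$. Multiply the $\xi_r$ by independent random signs, which does not change the law. Condition on everything except the signs at the good indices. Two different choices of these signs give sums at distance at least $c_1\vartheta^R$. If $2\epsilon<c_1\vartheta^R$, the probability in \eqref{lin} is therefore at most
\[
\E\,2^{-\#\{\text{good }r\}}\le(1-c_2/2)^R .
\]
We may take $R=\log\epsilon/\log\vartheta-\mO(1)$, and \eqref{lin} follows.

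\emph{3. Decoupling.} Let $\mathcal D_r$ be the coefficient of $x_1\cdots x_r$ in the leading $r\times r$ minor of $\sum_{a\le r}x_a\Delta_a$, with $\mathcal D_0=1$. Then $\mathcal D_r=\tr(X^T\Delta_r)$, where $X$ depends only on $\Delta_1,\dots,\Delta_{r-1}$ and has $\mathcal D_{r-1}$ as an entry. Applying \eqref{lin} $m$ times gives $\PP(|\mathcal D_m|\le\epsilon^m)\le C\epsilon^c$.

Consider the $2^m$ versions of $g$ obtained by replacing some of the $Q_a$ by $Q'_a$. By $m$ applications of the Cauchy--Schwarz inequality, as in \cite{CTV}, they all have modulus at most $\epsilon$ with probability at least $\PP(|g|\le\epsilon)^{2^m}$. Their alternating sum is $\mathcal D_m$. Hence
\[
\PP(|g|\le\epsilon)^{2^m}\le\PP(|\mathcal D_m|\le2^m\epsilon).
\]
This proves \eqref{sb} and Proposition \ref{prop:LB}. \qed

\subsection{Estimates up to the symbol curve}
For $z\in\K$ and $\epsilon\ge0$ set
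\begin{gather*}
\Xi(z)=\tfrac12\log\det(B^*B+N^{-2}),\qquad
\Phi(z,\epsilon)=\frac12\int\log\Big(1+\frac{\epsilon^2}{|z'-z|^2}\Big)\mu(dz'),\\
\Phi^*(z)=\sup_{\epsilon\ge0}\Big(\Phi(z,\epsilon)-\frac{\epsilon^2}{2t}\Big).
\end{gather*}
By \eqref{reg}, $0\le\partial_\epsilon\Phi\le C$. So the supremum is attained at some $\epsilon\le Ct$, and $0\le\Phi^*\le Ct$.

\begin{prop}\label{prop:near}
For $z\in\K$ we have $\Xi=NU+\mO(\log N)$ and
\begin{equation}\label{UB}
\log\|F\|_2\le\Xi+N\Phi^*+C\log(2+N\delta)\le NU+C\Lambda .
\end{equation}
If the noise is Gaussian and $\delta\ge1/N$, then
\begin{equation}\label{equiv}
\E\,\big|\log|F|-\Xi-N\Phi^*\big|\le C\log(2+N\delta+Nd).
\end{equation}
\end{prop}

\begin{proof}
As in \cite{SV1}, $B$ is a block of a circulant matrix of size $N+M$. The singular values $\sigma_1\le\sigma_2\le\cdots$ of this circulant are the numbers $|p(\omega)-z|$ with $\omega^{N+M}=1$. Interlacing gives $\sigma_{i-M}\le s_i\le\sigma_{i+M}$. In particular $s_1\le d+C/N$.

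The function $|p-z|$ has a bounded number of intervals of monotonicity on $S^1$. Comparing a Riemann sum with its integral, we obtain for every monotone function $\varphi$ on $[0,C]$
\[
\sum_i\varphi(s_i)=N\int\varphi(|z'-z|)\,\mu(dz')+\mO(\sup|\varphi|).
\]
The choice $\varphi(s)=\frac12\log(s^2+N^{-2})$ gives the estimate for $\Xi$. The choice $\varphi(s)=\frac12\log(1+\epsilon^2/(s^2+N^{-2}))$, together with the bound on $\partial_\epsilon\Phi$, gives
\begin{equation}\label{regdet}
\tfrac12\log\det(B^*B+N^{-2}+\epsilon^2)=\Xi+N\Phi(z,\epsilon)+\mO(\log(2+N\epsilon)).
\end{equation}
By \eqref{second},
\[
\|F\|_2^2\le\e^{2\Xi}\int_0^\infty\e^{-v+2N\Phi(z,\delta\sqrt v)}(2+N\delta\sqrt v)^C\,dv .
\]
The exponent is always at most $2N\Phi^*$. It is at most $-v/2$ for $v\ge CN^2\delta^2$. This proves \eqref{UB}.

In the Gaussian case, apply Lemma \ref{lem:G} with $k=1$ and $\delta^2v=\epsilon^2+N^{-2}$, where $\epsilon$ is the maximizer. Then $v\le N\epsilon^2/t+1$ and $\delta^{-1}(s_1^2+\delta^2v)^{1/2}\le C(1+Nd+Nt)$. By \eqref{regdet},
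\[
\log\E|F|^{-1}\le-\Xi-N\Phi^*+C\log(2+N\delta+Nd).
\]
Together with \eqref{UB} and Jensen's inequality, this gives \eqref{equiv}.
\end{proof}

\section{Counting eigenvalues}\label{sec:C}

Put $h=\log|F|-NU$. The signed measure $\nu=\Delta h/2\pi$ is the eigenvalue counting measure minus $N\mu$, so $R_N(\Omega)=\nu(\Omega)$. For a disc $D$, let $kD$ be the concentric disc with $k$ times the radius.

\subsection{Estimates in one disc}

\begin{lemma}\label{lem:disc}
Let $D$ have radius $r$, and let $f$ be holomorphic in $3D$. Suppose that $\log|f|\le Y$ in $3D$ and $\log|f(z')|\ge-Y$ for some $z'\in D$. Then
\[
\#(f^{-1}(0)\cap2D)+r^{-1}\big\|\nabla\log|f|\big\|_{L^1(2D)}+r^{-1}\big\|\log|f|\big\|_{L^2(2D)}\le CY .
\]
\end{lemma}

\begin{proof}
The function $Y-\log|f|$ is nonnegative and superharmonic in $3D$, and it is at most $2Y$ at $z'$. It is the sum of a nonnegative harmonic function and of the Green functions of $3D$ with poles at the zeros of $f$. By Harnack's inequality and the explicit form of the Green function, each summand contributes at most $C$ times its value at $z'$ to the left-hand side.
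\end{proof}

Fix a small $c_*\le1/8$. A \emph{Whitney disc} is a disc $D=D(z_D,c_*d_D)$ with $d_D=d(z_D)\ge2A\Lambda/N$ and $4D\subset\K$. On $4D$ the function
\[
f_D=F\,G^{-N}\e^{NU(z_D)}/\Psi(z_D)
\]
is holomorphic, and $h-\log|f_D|$ is the constant $(\log\Psi-NU)(z_D)$.

Choose $z'_D\in D$ at which Proposition \ref{prop:LB} applies. This is possible with a uniform $c_0$: in the situation of ($\Omega$3), either $a_0\notin\K$, or the Whitney discs near $a_0$ have radii bounded below. Define
\[
Y_D=\max\Big(\sup_{3D}\log|f_D|,\,-\log|f_D(z_D')|\Big)\ge0 .
\]
Let $\mathcal G_D$ be the event that $|F|>(t/d)^{1/4}\Psi$ at $z'_D$. Proposition \ref{prop:lead}, \eqref{osc} and the mean value inequality give $\E\sup_{3D}|f_D|^2\le C$. With \eqref{LB} we get
\begin{equation}\label{Y}
\PP(\mathcal G_D^c)\le C(t/d_D)^c,\qquad \E\big[Y_D^2\,1_{\mathcal G_D}\big]\le C .
\end{equation}

\subsection{Proof of Theorem \ref{thm:1}}
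Let $A\Lambda/N\le\rho\le c$. By ($\Omega$2), we can cover $\partial\Omega\cap\{d\ge2\rho\}$ by a family $\mathcal W$ of Whitney discs with $d_D\ge2\rho$, using $\mO(1)$ discs for each dyadic range of $d_D$. In particular $\#\mathcal W\le C\log N$.

For $C_1$ large, the rest of $\partial\Omega$ is covered by the \emph{central discs} $D(z_0,C_1\rho)$, $z_0\in Z$. Near $z_0$ the curve $\Gamma$ is a finite union of smooth arcs through $z_0$. So we may also assume that each central disc contains a member of $\mathcal W$.

For each of these discs take $\varphi_D\in C_c^\infty(2D;[0,1])$, equal to $1$ on $D$, with $|\nabla\varphi_D|\le C/r_D$, where $r_D$ is the radius. The function $\chi=1_\Omega\prod_D(1-\varphi_D)$ is smooth and compactly supported. Hence
\[
|R_N(\Omega)|=\Big|\int(1_\Omega-\chi)\,d\nu-\frac1{2\pi}\int\nabla h\cdot\nabla\chi\Big|
\le C\sum_D\Big(|\nu|(2D)+r_D^{-1}\|\nabla h\|_{L^1(2D)}\Big).
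\]
By Lemma \ref{lem:disc}, a Whitney disc contributes at most $CY_D$.

For a central disc $D_0$ we apply the lemma to $f=F\e^{-NU(z_0)}$. By \eqref{UB} and the Lipschitz continuity of $U$, we have $\sup_{3D_0}\log|f|\le CN\rho+Y_{z_0}$, where $Y_{z_0}\ge0$ and $\E\,\e^{2Y_{z_0}}\le C$. If $D\subset D_0$ belongs to $\mathcal W$, then \eqref{psi} gives $\log|f(z_D')|\ge-CN\rho-Y_D$. The terms $N\mu$ and $N\nabla U$ contribute $\mO(N\rho)$. Altogether,
\begin{equation}\label{count}
|R_N(\Omega)|\le C\Big(N\rho+\sum_{D\in\mathcal W}Y_D+\sum_{z_0\in Z}Y_{z_0}\Big).
\end{equation}

To prove \eqref{t1.1}, take $\rho=Au\Lambda/N$. If $\rho>c$, then $|R_N|\le N\le Cu\Lambda$. Otherwise, by \eqref{Y}, all the events $\mathcal G_D$ occur except with probability $C(t/\rho)^c\le Cu^{-c}$. Restricted to their intersection, the two sums in \eqref{count} have expectation at most $C\log N\le C\Lambda$. Markov's inequality gives $\PP(|R_N|>Cu\Lambda)\le Cu^{-c}$, which is equivalent to \eqref{t1.1}.

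For Gaussian noise take $\rho=A\Lambda/N$. If $m=0$ on $D$, let $\mathcal B_D$ be the event that $|F|<\Psi/2$ at $z'_D$. Otherwise let $\mathcal B_D=\emptyset$. By \eqref{LBG}, $\E\exp(Y_D-L1_{\mathcal B_D})\le C$. By convexity, the average of these $\mO(\log N)$ variables also has a bounded exponential moment. Let $n_*$ be the number of events $\mathcal B_D$ that occur. Then, except with probability $\e^{-u}/2$,
\[
|R_N(\Omega)|\le C(\Lambda+u\log N+Ln_*).
\]

Proposition \ref{prop:lead} gives $\PP(\mathcal B_D)\le Ct/d_D$. If $n_*\ge i\ge1$, then some $\mathcal B_D$ with $d_D\ge c\rho\,\e^{ci}$ occurs. So
\[
\PP(n_*\ge i)\le C(t/\rho)\e^{-ci}\le C\min(1,N^2\delta^2)\,\e^{-ci}.
\]
Thus $n_*\le C\min(u,\log N)$ except with probability $\e^{-u}/2$. This gives $Ln_*\le Cu\log N$ if $L\le2\log N$ or $L\le u+C$. In the remaining case, $\PP(n_*\ge1)\le CN^2\delta^2\le C\delta\le\e^{-u}/2$. This proves \eqref{t1.2}. \qed

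\section{The second term}\label{sec:2}

In this section we prove Theorem \ref{thm:2}. Fix $z_0\in Z$ and put $a=|p'(\zeta_0)|$ and $\ell=\Lambda/N$, so that $\ell\to0$. After transposing if necessary, $m=k\ge1$ on the inner side and $m=k-1$ on the outer side.

Write the zero of $p-z$ near $\zeta_0$ as $\beta=\zeta_0\e^{iw}$. Then $w=x+iy$ is a holomorphic coordinate centred at $z_0$. The inner side is $\{y>0\}$, we have $d\asymp|y|$ and $\mu=dx/2\pi$ on $\{y=0\}$, and $U-y^+$ is harmonic. The integrals $\int h\Delta\chi$ below are conformally invariant, so we compute them in this coordinate.

\subsection{The deterministic contribution}
Put $\tau_\inn=\cot\theta_\inn$ and $\tau_\out=\cot\theta_\out$. Near $z_0$, and up to boundary points, $\Omega$ is $\{x>f(y)\}$ or $\{-x>f(y)\}$. The two cases are treated in the same way, and we take the first. Here $f=f_0+o(y)$, where $f_0(y)=\tau_\inn y^++\tau_\out(-y)^+$.

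Fix $0<\epsilon<1$, and choose a small $r>0$ with $|f-f_0|\le\epsilon|y|$ for $|y|\le3r$. Let $\Theta$ be smooth and nondecreasing, with $\Theta=0$ on $]-\infty,-1]$ and $\Theta(s)+\Theta(-s)=1$. With $\sigma=(y^2+\ell^2)^{1/2}$, set
\[
f_\pm=\frac{\tau_\inn-\tau_\out}2\,y+\frac{\tau_\inn+\tau_\out}2(y^2+\epsilon^2\ell^2)^{1/2}\mp C_2\epsilon\sigma,\qquad
\chi_\pm=\Theta\Big(\frac{x-f_\pm(y)}{\epsilon\sigma}\Big).
\]
We use these formulas in the box $\{|y|\le2r,\ |x|\le C_3r\}$. For $C_2$ and then $C_3$ large, independently of $\epsilon$, we have $\chi_-\le1_\Omega\le\chi_+$, and
\begin{equation}\label{chi}
\int\partial_y\chi_\pm\,dx=-f_\pm',\qquad\int\Delta\chi_\pm\,dx=-f_\pm'',\qquad|\Delta\chi_\pm|\le C_\epsilon\,\sigma^{-2}\,1_{|x|\le C\sigma}.
\end{equation}

A partition of unity extends these functions to $\chi_\pm\in C_c^\infty(\C)$ with $\chi_-\le1_\Omega\le\chi_+$. Outside the boxes, their derivatives are bounded uniformly in $N$, and $\chi_\pm=1_\Omega$ off a fixed compact subset of $\operatorname{int}\K\setminus\Gamma$. Since $N\int(\chi_+-\chi_-)\,d\mu\le C\epsilon\Lambda$,
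\begin{equation}\label{sand}
\frac1{2\pi}\int h\Delta\chi_--C\epsilon\Lambda\le R_N(\Omega)\le\frac1{2\pi}\int h\Delta\chi_++C\epsilon\Lambda .
\end{equation}

We compare $h$ with an explicit function. Let $\phi=\phi_1+\phi_2$, where
\[
\phi_1(y)=-\min\Big\{Ny^+,\ \Big(L-\log^+\frac r{y^++1/N}\Big)^{\!+}\Big\},\qquad
\phi_2(y)=\frac{Nt}{8a^2}\Big[\Big(1-\frac{2a^2|y|}t\Big)^{\!+}\Big]^2 .
\]
Then $|\phi'|\le2N$, $\int|\phi'|\le C\Lambda$ and $\phi(0)=Nt/(8a^2)$. Also $\phi=-L$ for $y\ge r$, and $\phi=0$ for $y\le-r$. Define $h_0=-(k-1)L+\phi(y)$ in the boxes and $h_0=-|m|L$ outside them. This function is Lipschitz near $\supp\nabla\chi_\pm$.

Integrate by parts, using \eqref{chi} and $|f_\pm'-f_0'|\le C\epsilon+C\min(1,\epsilon^2\ell^2/y^2)$. We find
\begin{equation}\label{det}
\begin{split}
\frac1{2\pi}\int h_0\Delta\chi_\pm&=\frac1{2\pi}\sum_{z_0}\int\phi'f_\pm'\,dy\\
&=-\frac1{2\pi}\sum_{z_0}\big(\tau_\inn L+(\tau_\inn+\tau_\out)\phi(0)\big)+\mO(\epsilon\Lambda)
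=\kappa_1L+\kappa_2Nt+\mO(\epsilon\Lambda).
\end{split}
\end{equation}
The constants in \eqref{sand} and \eqref{det} do not depend on $\epsilon$. Put $\xi=h-h_0$. It remains to prove that, for fixed $\epsilon$ and $\chi=\chi_\pm$,
\begin{equation}\label{goal}
\Lambda^{-1}\int\xi\,\Delta\chi\to0\quad\text{in probability.}
\end{equation}
From now on constants may depend on $\epsilon$. Let $A'$ be a large constant. The \emph{central zones} are the parts of the boxes where $|y|<A'\ell$.

\subsection{The leading term near a crossing point}

\begin{lemma}\label{lem:lim}
On $\supp\nabla\chi$ outside the central zones, and on the part of each box where $|y|\ge A'\ell$, we have $\log\Psi-NU-h_0=\mO(1)$.

Fix one side of $\Gamma$ at $z_0$. Let $w=w_N$ and $w'=w'_N$ tend to $0$ on that side, with $y'/y\to0$ and $|y'|/\ell\to\infty$. Then $(\e^{\xi(w)},\e^{\xi(w')})$ converges in law, and the limit does not depend on the two sequences.
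\end{lemma}

\begin{proof}
On the outer side $b_-(1/\zeta)=\widetilde b(\zeta)$, and on the inner side $b_-(1/\zeta)=(1-\beta\zeta)\widetilde b(\zeta)$. Here $\widetilde b$ is holomorphic in $z$ near $z_0$ and has no zeros in $|\zeta|\le1+c$. Identify sequences in $\ell^2(\N)$ with power series. Let $\widehat V_0$ be an orthonormal basis of the span of the $\zeta^i/\widetilde b$, $0\le i<k-1$, at $z=z_0$.

On the outer side, as $w\to0$, $\gamma$ tends to a positive limit, and we may take $\widehat V=\widehat V_0+o(1)$.

On the inner side, the range of $V_\infty$ is spanned by the $\zeta^i/\widetilde b$, $i<k-1$, and by
\[
\frac1{(1-\beta\zeta)\widetilde b(\zeta)}=\frac1{\widetilde b(1/\beta)(1-\beta\zeta)}+\mO_{\ell^2}(1).
\]
This change of basis has determinant $\pm\beta^{k-1}$. The vector $v=\sqrt{2y}\,(\beta^\nu)_{\nu\ge0}$ satisfies $\|v\|\to1$ and $\|v\|_\infty\to0$. So it is asymptotically orthogonal to every fixed vector. It follows that $y\gamma$ tends to a positive limit, and that we may take $\widehat V=(\widehat V_0,v)+o(1)$.

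For $A'\ell\le y\le r$ we have $y\ge\max(t,1/N)\ge\delta$, and hence $\phi=-L+\log(r/y)+o(1)$. For $y\le-A'\ell$ we have $\phi=0$. The first assertion now follows from \eqref{psi}. Moreover $G$ and $S$ have nonzero one-sided limits at $z_0$. So $\log\Psi-NU-h_0$ tends to a constant along both sequences.

By Proposition \ref{prop:lead}, it remains to consider $(|g(w)|,|g(w')|)$. Regard $\widetilde Q$ as a corner of an infinite array. Then $\widehat V_0^T\widetilde Q\widehat V_0$ converges in $L^2$, which settles the outer side.

On the inner side, let $v'$ be the vector associated with $w'$. The remaining entries of the two matrices are linear forms in $\widetilde Q$. Their coefficient arrays are $e\otimes v$, $v\otimes e$ and $v\otimes v$, with $e$ a column of $\widehat V_0$, and the same with $v'$. We have
\[
|v^*v'|+|v^Tv'|\le C\sqrt{yy'}/(y+y')\to0 .
\]
If $\zeta_0^2\ne1$, then also $v^Tv=2y/(1-\beta^2)\to0$, and likewise for $v'$. Thus the forms are asymptotically orthonormal. Their pseudo-covariances tend to zero, since $\E q^2=0$ or $\zeta_0^2\neq1$. Their coefficients tend to zero uniformly.

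By Lindeberg's theorem, these forms converge jointly to independent $\mathcal N_\C(0,1)$ variables. The limits are independent of any fixed finite set of entries of $\widetilde Q$, and hence of the limit of $\widehat V_0^T\widetilde Q\widehat V_0$. This determines the limit law.
\end{proof}

\subsection{Outside the central zones}

\begin{lemma}\label{lem:far}
Let $\mathcal I$ be the integral of $\xi\Delta\chi$ over the complement of the central zones. For every $\eta>0$ we have $\limsup_N\PP(|\mathcal I|>\eta\Lambda)\le CA'^{-c}$.
\end{lemma}

\begin{proof}
Cover this part of $\supp\nabla\chi$ by Whitney discs, as in Section \ref{sec:C}, and let $\mathcal G=\bigcap\mathcal G_D$. By \eqref{Y}, $\PP(\mathcal G^c)\le CA'^{-c}$. By \eqref{Y}, \eqref{chi} and Lemmas \ref{lem:disc} and \ref{lem:lim},
\[
\E\Big[1_{\mathcal G}\int\xi^2|\Delta\chi|\Big]\le C\log N,
\]
where the integral is over the same region as $\mathcal I$. Let $\xi_K$ be $\xi$ truncated at $\pm K$. Since $|\xi-\xi_K|\le\xi^2/K$, replacing $\xi$ by $\xi_K$ changes $1_{\mathcal G}\mathcal I$ by at most $CK^{-1}\log N$ in $L^1(\PP)$. As $\log N\le 2\Lambda$, it suffices to show that $\|\int\xi_K\Delta\chi\|_2=o(\log N)$ for fixed $K$.

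The region at a fixed distance from $\Gamma$ contributes $\mO(K)$. Let $\mathcal Z$ be the part of a box where $A'\ell\le|y|\le r$, on one side of $\Gamma$. By \eqref{chi}, $\int_{\mathcal Z}\Delta\chi=\mO(1)$ and $\int|\Delta\chi|\,dx\le C/|y|$. So the total mass of $|\Delta\chi|$ on $\mathcal Z$ is $\mO(\log N)$.

For small $\vartheta>0$, consider the pairs $(w,w')\in\mathcal Z^2$ with
\[
|y|,|y'|\in[\ell/\vartheta,\vartheta],\qquad y'/y\notin[\vartheta,1/\vartheta].
\]
The other pairs have mass $\mO_\vartheta(\log N)$ for $|\Delta\chi|\otimes|\Delta\chi|$. By Lemma \ref{lem:lim}, there is a constant $\varkappa$ such that $\E[\xi_K(w)\xi_K(w')]\to\varkappa$ uniformly over the displayed pairs, as $N\to\infty$ and then $\vartheta\to0$. Hence
\[
\E\Big(\int_{\mathcal Z}\xi_K\Delta\chi\Big)^2=\varkappa\Big(\int_{\mathcal Z}\Delta\chi\Big)^2+o(\log^2N)=o(\log^2N).\qedhere
\]
\end{proof}

\subsection{The central zones}

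\begin{lemma}\label{lem:cen}
The functions $W\mapsto\Lambda^{-1}\xi(\ell W)$ tend to zero in $L^1_{\mathrm{loc}}(\C)$, in probability.
\end{lemma}

\begin{proof}
We may pass to subsequences. So either $Nt=o(L)$, or the noise is Gaussian and $Nt\ge cL$.

\emph{1. The case $Nt=o(L)$.} Here $\Lambda\sim L$, and we may assume that $1-L^{-1}\log N\to\lambda\in[0,1]$. With $w=\ell W$, set
\[
H_N(W)=L^{-1}\big(h+Ny^++(k-1)L\big),\qquad H_0(W)=(\operatorname{Im}W-\lambda)^+ .
\]
The function $H_N$ is subharmonic. If we replace $h$ by $h_0$ in its definition, the result converges pointwise and locally boundedly to $H_0$. So we must show that $H_N\to H_0$.

For an upper bound, continue the factorization \eqref{WH} of the \emph{outer} side across $\Gamma$. In this factorization $m=k-1$ and $|G|=\e^{U-y^+}$, and one of the $\alpha_i$ equals $1/\beta$. Lemma \ref{lem:T} applies with $\eta_+=-y$ and $\eta_-=c$. Formula \eqref{jac} remains valid, with
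\[
|\det\mathcal P|\le C\e^{N(U-y^+)},\quad\|E_\pm\|_{\HS}\le C,\quad\|E\|_{\HS}\le CN\e^{Ny^+},\quad E_{-+}=\mO(\e^{-cN}).
\]
Expand the determinants in \eqref{jac} for $j\le k$. Since $Ny=\mO(L)=o(N)$, the terms containing an entry of $E_{-+}$ contribute at most $\e^{-cN}|\det\mathcal P|\le\delta^k|\det\mathcal P|$ to $\|F_j\|_2$. The other terms exist only for $j\ge k-1$. Each is a product of $k-1$ entries of $E_+$, $k-1$ entries of $E_-$ and $j-k+1$ entries of $E$, whose positions determine $I$ and $J$. They contribute at most $C|\det\mathcal P|\,\|E\|_{\HS}^{j-k+1}$.

For fixed $W$ with $\operatorname{Im}W\ne0$, \eqref{sigma} gives $\delta^2\Sigma_k\to0$. So \eqref{high} controls the terms with $j>k$, and we obtain
\[
\|\e^{LH_N(W)}\|_2\le C(1+N\delta\,\e^{Ny^+})=\e^{L(H_0(W)+o(1))}.
\]
Therefore $\E(H_N-H_0)^+\to0$ for $\operatorname{Im}W\neq0$. By \eqref{UB} this expectation is locally bounded. Hence $(H_N-H_0)^+\to0$ in $L^1_{\mathrm{loc}}$, in probability. At the two points $W=\pm iA'$ we have $t/d\to0$. There, Propositions \ref{prop:lead} and \ref{prop:LB} and Lemma \ref{lem:lim} give $H_N-H_0\to0$ in probability.

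Along a subsequence, these limits hold almost surely. The $H_N$ are then locally uniformly bounded above, and they do not tend to $-\infty$. By \cite[Theorem 4.1.9]{Ho}, such a sequence of subharmonic functions is relatively compact in $L^1_{\mathrm{loc}}$. Every limit $H$ is subharmonic and satisfies $H\ge\limsup H_N$ along the convergent subsequence. Thus $H\le H_0$, with equality at $\pm iA'$. The function $H_0$ is harmonic in each of the half-planes $\pm(\operatorname{Im}W-\lambda)>0$. The maximum principle gives $H=H_0$.

\emph{2. Gaussian noise with $Nt\ge cL$.} Now $\delta\ge1/N$ and $\ell\asymp t$. For bounded $W$ we have $\phi_1=\mO(\log\Lambda)$.

Next we compute $\Phi^*$. For real $|x'|\le\sqrt t$ we have $|p(\zeta_0\e^{ix'})-z|=(a+o(1))|x'-w|$. For $s\le Ct$, the rest of the circle contributes $\mO(s^2/\sqrt t)=o(t)$ to $\Phi(z,s)$. So, uniformly in such $s$ and bounded $W$,
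\[
\Phi(z,s)=\frac1{4\pi}\int_{\mathbb R}\log\Big(1+\frac{s^2/a^2}{x'^2+y^2}\Big)dx'+o(t)=\frac12\Big(\sqrt{y^2+s^2/a^2}-|y|\Big)+o(t).
\]
After subtracting $s^2/(2t)$, the main term is largest when the square root equals $\max(|y|,t/(2a^2))$. This gives $N\Phi^*=\phi_2+o(\Lambda)$.

By \eqref{equiv}, it remains to prove the deterministic statement
\begin{equation}\label{last}
\Xi-NU+(k-1)L=o(\Lambda)\quad\text{in }L^1_{\mathrm{loc}}(dW).
\end{equation}
If $\log N=o(\Lambda)$, this follows from Proposition \ref{prop:near}, because $L\le\log N$.

Otherwise we may assume that $\Lambda\asymp\log N$. Then $L=\log N+o(\Lambda)$. The function $\Xi$ does not depend on $\delta$, so we can study it using Gaussian noise with coupling constant $1/N$. For that model, case 1 gives $h=-(k-1)\log N+o(\log N)$ in $L^1_{\mathrm{loc}}$, in probability, on the scale $N^{-1}\log N\asymp\ell$. For the same model, \eqref{equiv} gives $\E|h-(\Xi-NU)|=\mO(\log\log N)$. This proves \eqref{last}.
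\end{proof}

In a central zone, $\Delta\chi$ is $\mO(\ell^{-2})$ and is supported in $|w|\le CA'\ell$. By Lemma \ref{lem:cen}, the central zones therefore contribute $o(\Lambda)$ to $\int\xi\Delta\chi$ for every fixed $A'$. Letting $A'\to\infty$ in Lemma \ref{lem:far}, we obtain \eqref{goal}. Theorem \ref{thm:2} now follows from \eqref{sand} and \eqref{det} by letting $\epsilon\to0$. \qed

\section{Convergence of the empirical measure}\label{sec:cor}

We prove Corollary \ref{cor}. The functions $\operatorname{Re}p$ and $\operatorname{Im}p$ have finitely many critical values on $S^1$. Consider a rectangle bounded by vertical and horizontal lines that avoid these values and the point $a_0$. Its sides meet $\Gamma$ transversally, at finitely many points where $p'\ne0$. So it satisfies ($\Omega$1)--($\Omega$3). By \eqref{t1.1}, the proportion of eigenvalues in the rectangle tends in probability to its $\mu$-measure.

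A neighbourhood of $\Gamma$ can be partitioned into finitely many such rectangles of arbitrarily small diameter. Their total $\mu$-measure is one, so the proportion of eigenvalues outside them tends to zero. Approximating a bounded continuous function by a constant on each rectangle completes the proof. \qed

\end{document}
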